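\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\wdt}{\operatorname{wd}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\QM}{\operatorname{QM}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Simple groups with prescribed widths]
{Finitely generated simple groups with prescribed
conjugation-invariant geometry and word widths}
\author{Claude}
\date{Autonomous unpublished manuscript}


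\begin{abstract}
It is shown that every countable group with a conjugation-invariant word
metric coincides, up to bounded errors in the multiplication and
quasi-isometry, with a finitely generated simple group.
As a consequence, the widths of all words in an arbitrary group are
reproduced simultaneously, up to universal constants, in a finitely generated
simple group.
The possible growth rates of commutator length along cyclic subgroups of such
groups, and their possible spaces of quasi-morphisms, are also determined.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Words behave very uniformly in finite simple groups.
In the non-abelian ones every element is a commutator, as Ore conjectured and
Liebeck, O'Brien, Shalev and Tiep proved \cite{LOST}.
Moreover, for each nontrivial word $w$, every element of a large enough one is
a product of two values of $w$ \cite{LST}.

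For infinite simple groups, Bardakov asked in 1999 whether the commutator
width can be infinite (Problem 14.13 of the Kourovka Notebook).
The first finitely generated examples are due to Muranov \cite{Mur07}, who also
constructed boundedly simple groups of arbitrarily large commutator width.
In \cite{Mur09} he obtained infinite commutator width and infinite square width
in a group with no nonzero homogeneous quasi-morphisms.
Finitely presented simple groups of infinite commutator width were found by
Caprace and Fujiwara \cite{CF} and by Hyde and Lodha \cite{HL23}, and ones of
large finite width by Hyde and Lodha \cite{HL24}.
Coulon, Fournier-Facio and Ho \cite{CFH} constructed Tarski monsters in which
every word, apart from the obvious exceptions, has infinite width.
At the other extreme are Osin's groups with two conjugacy classes \cite{Osin}.

Each of these results exhibits a particular way in which products of conjugates
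or of word values can behave.
The purpose of this paper is to describe, up to constants, all the ways that
occur in finitely generated simple groups.

\begin{definition}
A \emph{normed group} is a pair $(\Lambda,\Sigma)$, where $\Lambda$ is a group
and $\Sigma$ is a generating set, possibly infinite, that contains $1$ and is
closed under inversion and conjugation.
The \emph{norm} $\norm{\lambda}$ of $\lambda\in\Lambda$ is the least $n\ge0$
such that $\lambda\in\Sigma^n$.
If $G$ is a simple group and $f\in G\setminus\{1\}$, then $\norm{g}_f$ denotes
the least number of conjugates of $f^{\pm1}$ whose product is $g$.
\end{definition}

The norms $\norm{\cdot}_f$ on a simple group are bi-Lipschitz equivalent to one
another, so they define an intrinsic geometry.
A finitely generated simple group is thus, in particular, a countable normed
group.
The main result says that on the large scale nothing more can be said about it.

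\begin{theorem}\label{thm:main}
For every countable normed group $(\Lambda,\Sigma)$ there exist an infinite
simple group $G$, generated by five elements, and a surjective map
$\ell\colon G\to\Lambda$ such that\textup:
\begin{enumerate}
\item
$\ell(g^{-1})=\ell(g)^{-1}$ and $\ell(gh)\in\Sigma\,\ell(g)\ell(h)$ for all
$g,h\in G$\textup;
\item
for all $g\in G$ and $f\in G\setminus\{1\}$,
$$
\frac{\norm{\ell(g)}}{\norm{\ell(f)}+3}\le\norm{g}_f\le8\norm{\ell(g)}+32;
$$
\item
for every homomorphism $\phi$ from a free group $F$ of finite rank to
$\Lambda$, there is an injective homomorphism $\theta\colon F\to G$ with
$\ell\circ\theta=\phi$.
\end{enumerate}
Moreover, $G$ can be chosen to contain any given countable group.
\end{theorem}

\begin{remark}
A simple group is boundedly simple exactly when its ultrapowers are simple.
Theorem~\ref{thm:main} shows how far this can fail.
In an ultrapower of $G$, the elements of bounded norm form the least nontrivial
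normal subgroup.
The map $\ell$ identifies the quotient by this subgroup with the corresponding
quotient of the ultrapower of $\Lambda$.
\end{remark}

\begin{definition}
A \emph{word} is an element of a free group.
For a word $w$ and a group $H$, let $H_w$ be the set of all values of
$w^{\pm1}$ in $H$.
Let $\wdt_H(w)$ be the least $k$ such that $H=(H_w)^k$, and let
$\wdt_H(w)=\infty$ if there is no such $k$.
If $H$ is simple and $w$ is not a law in $H$, this is the usual \emph{width}
of $w$.
The \emph{commutator} $[x,y]$ is $xyx^{-1}y^{-1}$, and $\cl(g)$ is the least
number of commutators whose product is $g$.
\end{definition}

\begin{theorem}\label{thm:words}
For every group $Q$ there exists a finitely generated infinite simple group $G$
such that, for every nontrivial word $w$,
$$
\wdt_Q(w)\le\wdt_G(w)\le2\wdt_Q(w)+40.
$$
The factor $2$ can be omitted if the set of values of $w$ in $Q$ is closed
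under inversion, in particular for $[x,y]$ and for $x^m$.
\end{theorem}

So the sets of nontrivial words that can have finite width in a finitely
generated simple group are the same as in an arbitrary group.
For two words the criterion is as follows.

\begin{corollary}\label{cor:two}
Let $u$ and $w$ be nontrivial words.
There exists a finitely generated simple group $G$ with $\wdt_G(u)<\infty$ and
$\wdt_G(w)=\infty$ if and only if there exists a nontrivial group $Q$ that
satisfies the law $w=1$ and has $\wdt_Q(u)<\infty$.
\end{corollary}

For example, $Q=A_5$ gives a finitely generated simple group of commutator
width at most $41$ in which $x^{30}$ has infinite width.
The group $Q=\mathbb Q$ gives one of infinite commutator width in which every
word $x^m$, $m\ge1$, has width at most $41$.
For any set $\pi$ of primes, $Q=\bigoplus_{p\in\pi}\mathbb Z/p$ gives one in
which $x^m$ has finite width exactly when no prime from $\pi$ divides $m$.

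Abelian groups $\Lambda$ already suffice to prescribe commutator length.
Let $\QM(G)$ denote the space of homogeneous quasi-morphisms on a perfect group
$G$, normed by the defect (see \cite{Cal}).

\begin{theorem}\label{thm:cl}
\begin{enumerate}
\item
Let $\nu\colon\mathbb Z\to\mathbb N\cup\{0\}$ be an even subadditive function
that vanishes only at $0$.
Then there are a finitely generated simple group $G$ and $g\in G$ such that
$\nu(n)/4\le\cl(g^n)\le40\,\nu(n)$ for all $n$.
\item
Let $E$ be a separable real Banach space.
Then there are a finitely generated infinite simple group $G$ and a map
$\ell\colon G\to E$ with dense image such that, for all $g,h\in G$,
$$
\abs{\ell(gh)-\ell(g)-\ell(h)}\le1,\qquad
\tfrac14\abs{\ell(g)}\le\cl(g)\le8\abs{\ell(g)}+40,
$$
and $\QM(G)$ is isomorphic to $E^*$.
\end{enumerate}
\end{theorem}

Both parts describe all possibilities.
If $g$ is an element of infinite order in a perfect group, then
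$n\mapsto\cl(g^n)$ is a function as in (1).
For a countable perfect group $G$, the space $\QM(G)$ is isomorphic to the dual
of a separable Banach space, by generalised Bavard duality
\cite[\S2.6]{Cal}.

The choices $\Lambda=\mathbb Z/N$, $\mathbb Z$ and
$\bigoplus_{\mathbb N}\mathbb Z/2$, with their standard norms, give back the
phenomena of \cite{Mur07,Mur09} mentioned above.
Unlike the groups of \cite{Mur07}, the groups constructed here have torsion,
and nothing is claimed about their word problem.
They are not claimed to be finitely presented either.
In particular, this paper does not decide whether a finitely presented simple
group can have infinite commutator width and no nonzero homogeneous
quasi-morphisms.

No small-cancellation theory is used.
The group $G$ acts on a densely branching tree whose arcs carry labels from
$\Lambda$.
Labels multiply along arcs, but the product of the three labels around a tripod
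is only required to lie in $\Sigma$.
The label of the arc from a base point $o$ to $go$ is $\ell(g)$, and the tripod
condition gives the lower estimates.
For the upper estimates, the tree is made so homogeneous that the label is the
only invariant of an arc.
A point can then be moved across an arc labelled by an element of $\Sigma$ by
an automorphism that fixes a whole branch, and such an automorphism is a
product of eight conjugates of $f^{\pm1}$, for any $f\ne1$.
Finally, countably many automorphisms are encoded in one copy of $A_5$, in such
a way that these arguments survive in the resulting finitely generated group.

Several ingredients have known sources.
Bounded cocycles defined at the centres of tripods of a homogeneous dendrite
appear in the work of Duchesne, Monod and Wesolek \cite{DMW}, and $\ell$ may be
viewed as a non-abelian relative of Brooks' counting quasi-morphisms.
The commutator identities are those used in \cite{And,DV,BIP,GG}.
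The encoding goes back to B.~H.~Neumann and H.~Neumann \cite{NN}, and
Lemma~\ref{lem:decomposition} is in the spirit of the finite germ extensions of
Belk, Hyde and Matucci \cite{BHM}.


\section{Labelled trees}

A countable normed group $(\Lambda,\Sigma)$ is fixed until
Section~\ref{sec:proofs}.

\subsection{Definition and existence}

Consider an increasing sequence of finite simplicial trees, each obtained from
the preceding one by subdividing edges and attaching new edges.
The union $T$ of their vertex sets, with the induced betweenness relation, will
be called a \emph{tree}, and its elements \emph{points}.
The set of points between $x$ and $y$, ends included, is denoted by $[x,y]$.
Any three points have a \emph{median}.
The \emph{branches} at $x$ are the classes of the equivalence relation
$x\notin[y,z]$ on the points $y,z\in T\setminus\{x\}$.
The following facts are inherited from finite trees.
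\begin{itemize}
\item[(B1)]
Let $B$ be a branch at $x$, and let $y\in B$.
Then the branch at $y$ containing $x$ contains $T\setminus B$, and all other
branches at $y$ are contained in $B$.
\item[(B2)]
If $p_{i-1}$ and $p_{i+1}$ lie in different branches at $p_i$ for $0<i<n$, then
$p_0,\dots,p_n$ lie on $[p_0,p_n]$ in this order.
\end{itemize}

\begin{definition}
A \emph{labelled tree} is a tree whose points are divided into \emph{nodes} and
\emph{forks}, together with a $\Lambda$-valued function $d$ on ordered pairs of
nodes such that:
\begin{itemize}
\item[(T1)]
$d(y,x)=d(x,y)^{-1}$, and $d(x,z)=d(x,y)d(y,z)$ whenever $y\in[x,z]$;
\item[(T2)]
$\hol(x,y,z):=d(x,y)d(y,z)d(z,x)$ lies in $\Sigma$ for all nodes $x,y,z$.
\end{itemize}
A labelled tree is \emph{generic} if it also satisfies (T3)--(T5) below.
In (T4) and (T5), $x$ and $z$ are arbitrary nodes, and $p$ and $q$ are arbitrary
distinct points of $[x,z]$.
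\begin{itemize}
\item[(T3)]
There are infinitely many branches at each node and exactly three at each fork,
and every branch contains a node.
\item[(T4)]
For each $\lambda\in\Lambda$ there is a node $y$ strictly between $p$ and $q$
with $d(x,y)=\lambda$.
\item[(T5)]
For each $\sigma\in\Sigma$ there is a fork $v$ strictly between $p$ and $q$ such
that $\hol(x,y,z)=\sigma$ for all nodes $y$ in the \emph{third branch} at $v$,
the one containing neither $x$ nor $z$.
\end{itemize}
\end{definition}

Permuting the arguments of $\hol$ changes its value only by conjugation and
inversion.
Two consequences of (T1), (T3) and (T4) will be used.
First, a branch that does not contain the node $x$ contains nodes $y$ with any
prescribed value of $d(x,y)$.
Second, the value $\hol(x,y,z)$ in (T5) automatically does not depend on $y$.
Indeed, for two nodes $y,y'$ of the third branch there is a node $m$ strictly
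between $v$ and the median of $v,y,y'$, and by (T1) both values equal
$\hol(x,m,z)$.

\begin{proposition}
A generic labelled tree exists.
\end{proposition}

\begin{proof}
Consider finite labelled trees in which every fork has exactly three
neighbours, all of them nodes.
This class is closed under the following three operations, none of which
changes $d$ on the old nodes.
In each of them one new node $y$ is added, and $d(y,y)=1$.

(a) Attach $y$ as a leaf to a node $p$.
Put $d(u,y)=d(u,p)\lambda$ for all old nodes $u$, where $\lambda\in\Lambda$ is
arbitrary.

(b) Subdivide an edge by $y$.
One end $p$ of this edge is a node; define $d(u,y)$ by the same formula.

In both cases (T1) and (T2) for triples containing $y$ follow from the same
conditions with $p$ in place of $y$.
Here it is used that an old node in $[u,y]$ lies in $[u,p]$, and that an interval
between old nodes that contains $y$ also contains $p$.

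(c) Subdivide an edge joining two nodes $p$ and $q$ by a fork, and attach $y$ to
this fork as a leaf.
Choose $\tau\in\Sigma$ and put $d(p,y)=1$ and $d(y,q)=\tau\,d(p,q)$.
Extend $d$ by (T1): put $d(u,y)=d(u,p)d(p,y)$ for $u$ on the side of $p$, and
$d(u,y)=d(u,q)d(q,y)$ for $u$ on the side of $q$.
If $u$ and $u'$ are on the same side, then $\hol(u,y,u')$ equals $\hol(u,p,u')$
or $\hol(u,q,u')$.
If $u$ is on the side of $p$ and $u'$ is on the side of $q$, then
$$
\hol(u,y,u')=d(u,p)\,\tau\,d(u,p)^{-1}\in\Sigma.
$$
Thus (T2) holds.

Start with a single node.
An instance of (T4) involving existing points is met by one operation (b).
An instance of (T5) is met by an operation (b), which creates an edge joining
two nodes, followed by an operation (c) with a suitable $\tau$.
New branches at a node are created by (a).
There are only countably many requirements, so all of them can be met in the
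course of one sequence of operations.
The union is generic.
\end{proof}

From now on $T$ is a generic labelled tree.
Let $\Aut(T)$ be the group of its permutations that preserve betweenness, the
set of nodes, and $d$.

\subsection{Homogeneity}

Call a finite non-empty set $X\subset T$ \emph{closed} if it contains the median
of any three of its points, and every branch at a fork of $X$ contains a node of
$X$.
An \emph{isomorphism} of closed sets is a bijection that preserves betweenness,
the set of nodes, and $d$.

\begin{lemma}\label{lem:homogeneity}
Every isomorphism between closed sets extends to an automorphism of $T$.
\end{lemma}

\begin{proof}
Let $u\mapsto u'$ be an isomorphism $X\to X'$, and let $y\notin X$ be a node.
It suffices to extend the isomorphism to a closed set containing $y$.
The back-and-forth argument then applies, and it exhausts the forks as well,
because every fork is the median of three nodes.
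Let $\bar X$ be the union of the intervals between points of $X$.

Case 1: $y\in\bar X$.
Then $y$ lies strictly between two points $p,q\in X$ with no other point of $X$
between them.
Since $X$ is closed, there are nodes $x,z\in X$ with $p,q\in[x,z]$.
By (T4), choose a node $y'$ strictly between $p'$ and $q'$ with
$d(x',y')=d(x,y)$.
By (T1), $d(y',z')=d(y,z)$.
For any node $u\in X$, the node $y$ lies on $[u,x]$ or on $[u,z]$, so (T1) gives
$d(u',y')=d(u,y)$.

In the remaining cases $y\notin\bar X$.
Let $p$ be the point of $\bar X$ nearest to $y$.

Case 2: $p$ is a node.
By Case 1 it can be assumed that $p\in X$.
Choose a branch at $p'$ that misses $X'$, and a node $y'$ in it with
$d(p',y')=d(p,y)$.
All other values of $d$ agree by (T1).

Case 3: $p$ is a fork.
The branch at $p$ containing $y$ misses $X$, so $p\notin X$.
By (T4) and Case 1 it can be assumed that $p$ lies between two nodes $x,z\in X$
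with no other point of $X$ between them.
By (T5) there are a fork $p'\in[x',z']$ and a node $y'$ in its third branch such
that
$$
\hol(x',y',z')=\hol(x,y,z)\quad\text{and}\quad d(x',y')=d(x,y).
$$
These equalities imply $d(y',z')=d(y,z)$.
For every node $u\in X$ the interval $[u,y]$ contains $x$ or $z$, so
$d(u',y')=d(u,y)$.
The isomorphism therefore extends to the closed set $X\cup\{p,y\}$.
\end{proof}


\section{Construction of the groups}

In the rest of the paper a \emph{branch} is a branch at a node, unless a fork is
mentioned explicitly.
A branch determines its node.

For a subgroup $\Gamma\le\Aut(T)$ and a set $S\subset T$, let $\Gamma(S)$ be the
group of elements of $\Gamma$ \emph{supported in} $S$, that is, fixing all
points outside $S$.
An automorphism is \emph{small} if it fixes some branch pointwise.
By (B1), the small automorphisms are exactly those supported in a branch.

\subsection{A countable group of automorphisms}

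Automorphisms can be \emph{glued} at a node $x$.
Suppose that a permutation of the branches at $x$ is given, and that each branch
is mapped onto its image by the restriction of some automorphism fixing $x$.
Then these restrictions together define an automorphism, because
$d(y,z)=d(y,x)d(x,z)$ for nodes $y$ and $z$ in different branches at $x$.
In particular, if $g$ preserves a branch $B$, there is an automorphism $g_B$ that
agrees with $g$ on $B$ and is supported in $B$.

\begin{lemma}\label{lem:axioms}
The group $\Gamma=\Aut(T)$ has the following properties.
\begin{itemize}
\item[\textup{(A1)}]
$\Gamma$ is transitive on the set of branches.
\item[\textup{(A2)}]
Let $B$ be a branch at $x$, and let $y,z\notin B\cup\{x\}$ be nodes with
$d(x,y)=d(x,z)$.
Let $C$ and $D$ be branches at $y$ and $z$ that do not contain $x$.
Then some element of $\Gamma$ fixes $B$ pointwise and maps $C$ onto $D$.
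\item[\textup{(A3)}]
If $g\in\Gamma$ preserves a branch $B$, then $g_B\in\Gamma$.
\item[\textup{(A4)}]
If $H$, $H'$ and $B$ are distinct branches at one node, then there is
$t\in\Gamma$ that fixes $B$ pointwise, such that $tH=H'$ and the branches $t^iH$,
$i\in\mathbb Z$, are distinct.
\item[\textup{(A5)}]
If $H$ and $B$ are distinct branches at one node, then every $g\in\Gamma(H)$ is
a product of elements of subgroups of $\Gamma$ that are isomorphic to $A_5$ and
fix $B$ pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
(A1) Given branches at $x$ and $x'$, choose nodes $y$ and $y'$ in them with
$d(x,y)=d(x',y')=1$, and apply Lemma~\ref{lem:homogeneity}.

(A2) Choose nodes $b\in B$, $c\in C$ and $e\in D$ with $d(y,c)=d(z,e)$.
Each of the sequences $(b,x,y,c)$ and $(b,x,z,e)$ lies on an interval in the
order written, and they form isomorphic closed sets.
An automorphism $g$ extending this isomorphism preserves $B$ and maps $C$ onto
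$D$.
Take $g\,g_B^{-1}$.

Property (A3) has been explained above.
For (A4) and (A5), choose distinct branches $H_i\ne B$, $i\in\mathbb Z$, at the
given node, with $H_0=H$ and, in the case of (A4), $H_1=H'$.
Identify each of them with $H$ by (A1).
By gluing, the unrestricted wreath product of $\Gamma(H)$ and $\Sym(\mathbb Z)$
acts on $T$ by automorphisms that fix $B$ pointwise.
The shift $s\colon i\mapsto i+1$ proves (A4).

Let $\hat g$ act as $g$ on each $H_i$ with $i\ge0$, and trivially elsewhere.
Then $g=\hat gs\hat g^{-1}s^{-1}$.
The shift is the product of the involutions $i\mapsto1-i$ and $i\mapsto-i$.
Each of these moves infinitely many integers, and so lies in a copy of $A_5$
acting freely on the integers that it moves.
This proves (A5).
\end{proof}

There are only countably many branches.
Hence, by repeatedly adjoining the elements whose existence is asserted in
(A1)--(A5), any countable subgroup of $\Aut(T)$ can be enlarged to a countable
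subgroup with these five properties.
Let $G_0$ be such a subgroup.
Since $\Aut(T)$ contains $\Sym(\mathbb Z)$, the group $G_0$ can be chosen to
contain a copy of any given countable group.

\subsection{The group $G$}

Fix a node $o$ and a branch $H_0$ at $o$.
By (A4), choose $t\in G_0$ fixing $o$ such that the branches $H_i=t^iH_0$,
$i\in\mathbb Z$, are distinct.
Let $\rho_1,\rho_2,\dots$ be a list of all homomorphisms $A_5\to G_0(H_0)$ in
which each of them occurs at least twice.
For $N\ge1$ define a homomorphism $\rho^N\colon A_5\to\Aut(T)$ by gluing at $o$:
$$
\rho^N(a)=\prod_{n\ge N}t^{2^n}\rho_n(a)\,t^{-2^n}.
$$
The $n$th factor is supported in $H_{2^n}$.
Put $\rho=\rho^1$ and
$$
G=\langle\,G_0,\ \rho(A_5)\,\rangle.
$$
The elements $\rho(a)$ and $\rho^N(a)$ differ by an element of $G_0$, so $G$
contains all the groups $\rho^N(A_5)$.

For $S\subset T$, let $K(S)$ be the subgroup generated by those groups
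$g\rho^N(A_5)g^{-1}$, with $g\in G_0$ and $N\ge1$, that are supported in $S$.
It is a perfect subgroup of $G(S)$, and $gK(S)g^{-1}=K(gS)$ for $g\in G_0$.
Write $B^c$ for $T\setminus B$.

\begin{lemma}\label{lem:decomposition}
For every branch $B$,
$$
G=G_0\,K(B)\,K(B^c)\qquad\text{and}\qquad G(B)=G_0(B)\,K(B).
$$
Moreover, $G$ has property \textup{(A3)}.
\end{lemma}

\begin{proof}
Let $P$ be the set of elements that lie in $G_0K(B)K(B^c)$ for every branch $B$.
It contains $G_0$.

To see that $P$ contains $\rho(A_5)$, let $B$ be a branch at a node $x$.
If $x=o$, then $B$ is disjoint from $H_{2^n}$ for all large $n$.
If $x\ne o$, then for all large $n$ the branch $H_{2^n}$ does not contain $x$, and
so lies in the branch at $x$ that contains $o$.
In either case, for large $N$ the group $\rho^N(A_5)$ is supported in $B$ or in
$B^c$, as required.

Now let $g,h\in P$, and let $B$ be a branch.
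Write $h=h_0h_1h_2$ using the branch $B$, and then $g=g_0g_1g_2$ using the branch
$h_0B$.
Then
$$
gh=(g_0h_0)\,(h_0^{-1}g_1h_0)\,(h_0^{-1}g_2h_0)\,h_1h_2.
$$
The last four factors lie alternately in $K(B)$ and $K(B^c)$, and these two groups
commute.
So $gh\in P$.
Since $P$ is closed under multiplication and contains the two groups that
generate $G$, it equals $G$.

Suppose that $g=g_0g_1g_2$ preserves $B$.
Since $g_1$ and $g_2$ preserve $B$, so does $g_0$, and
$$
g_B=(g_0)_B\,g_1\in G_0(B)K(B).
$$
This proves the remaining assertions.
\end{proof}


\section{Estimating lemmas}

Define $\ell\colon G\to\Lambda$ by
$$
\ell(g)=d(o,go).
$$
Then $\ell(g^{-1})=d(go,o)=\ell(g)^{-1}$, and
$$
\ell(g)\ell(h)\ell(gh)^{-1}=\hol(o,go,gho)\in\Sigma.
$$
Since $\Sigma$ is closed under inversion and conjugation, induction gives
\begin{equation}\label{eq:defect}
\ell(g_1\cdots g_n)\in\Sigma^{n-1}\,\ell(g_1)\cdots\ell(g_n).
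\end{equation}

\begin{lemma}\label{lem:free}
For every homomorphism $\phi$ from a free group $F$ of finite rank to $\Lambda$,
there is an injective homomorphism $\theta\colon F\to G_0$ with
$\ell\circ\theta=\phi$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $F$.
Choose $2r$ distinct branches $B_i^{\pm}$ at $o$, and nodes $y_i\in B_i^+$ with
$d(o,y_i)=\phi(x_i)$.
By (A1) there is $a_i\in G_0$ that maps $B_i^-$ onto the branch at $y_i$
containing $o$.
Then $a_io=y_i\in B_i^+$ and $a_i^{-1}o\in B_i^-$.
Put $\theta(x_i)=a_i$.

Let $b_1\cdots b_n$ be a non-empty reduced word in the letters $a_i^{\pm1}$, and
let $p_j=b_1\cdots b_jo$.
The points $b_j^{-1}o$ and $b_{j+1}o$ lie in different branches at $o$.
Hence $p_{j-1}$ and $p_{j+1}$ lie in different branches at $p_j$.
By (B2) and (T1), $p_n\ne o$ and $d(o,p_n)=\ell(b_1)\cdots\ell(b_n)$.
\end{proof}

\begin{lemma}\label{lem:fragmentation}
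Let $\Gamma$ be $G_0$ or $G$.
Every $g\in\Gamma$ is a product of at most $\norm{\ell(g)}+4$ small elements of
$\Gamma$.
\end{lemma}

\begin{proof}
First let $y\ne z$ be nodes with $d(y,z)\in\Sigma$.
By (T5) there are a fork $v\in[y,z]$ and a node $m$ in its third branch such that
$$
\hol(y,m,z)=d(z,y)\quad\text{and}\quad d(y,m)=1.
$$
It follows that $d(m,z)=1=d(m,y)$.
Apply (A2) to a branch at $m$ that does not contain $v$.
This gives a small element of $G_0$ that maps $y$ to $z$.

Suppose $go\ne o$.
Write $\ell(g)=\sigma_1\cdots\sigma_n$ with $\sigma_i\in\Sigma$ and
$n=\max\{1,\norm{\ell(g)}\}$.
By (T4) and (T1) there are distinct nodes $o=y_0,y_1,\dots,y_n=go$ on $[o,go]$ with
$d(y_{i-1},y_i)=\sigma_i$.
By the first paragraph, some product $h$ of $n$ small elements of $G_0$ satisfies
$ho=go$.
If $go=o$, take $h=1$.

It is left to write $k=h^{-1}g$, which fixes $o$, as a product of three small
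elements.
Let $B$ be a branch at $o$.
By (A4) there is a small, possibly trivial, element $s\in G_0$ such that $sk$
preserves $B$.
Then
$$
k=s^{-1}\cdot\bigl(sk\,(sk)_B^{-1}\bigr)\cdot(sk)_B.
$$
All three factors are small, and they lie in $\Gamma$ by (A3).
\end{proof}

\begin{lemma}\label{lem:small}
Let $f\in G\setminus\{1\}$.
Every small element of $G$ is a product of eight conjugates of $f^{\pm1}$ by
elements of $G$.
\end{lemma}

\begin{proof}
Let $g$ be small, say $g\in G(C)$ for a branch $C$, and let $B$ be another branch
at the same node.
By Lemma~\ref{lem:decomposition}, $g\in G_0(C)K(C)$.
By (A5), and because $A_5$ and $K(C)$ are perfect, $g$ is a product of commutators
of elements of $G$ that fix $B$ pointwise.
Choose a branch $H\supset B^c$.
Then $g=c_1\cdots c_m$, where each $c_i$ is a commutator of two elements of
$G(H)$.

By (A4), choose $s\in G_0$ such that the branches $s^iH$ are distinct branches at
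one node, and $s$ fixes pointwise a further branch $B'$ at that node.
Put
$$
g_i=c_{i+1}\cdots c_m,\qquad p=\prod_{i=0}^{m-1}s^ig_is^{-i},
$$
where $g_m=1$.
Since $g_0=g$ and $g_ig_{i-1}^{-1}=c_i^{-1}$, comparison on each branch $s^iH$
shows that
$$
g=[p,s]\cdot\prod_{i=1}^ms^ic_is^{-i}.
$$
The last product is a single commutator, as its factors are commutators in groups
with disjoint supports.
All the elements involved fix $B'$ pointwise.
So $g$ is a product of two commutators of elements of $G$ supported in a common
branch.

The element $f$ moves some node $x$.
Let $D$ be a branch at $x$ that contains neither $fx$ nor $f^{-1}x$.
Then $fD$ is a branch at $fx$ that does not contain $x$, and $fD\cap D=\varnothing$
by (B1).
For $a,b\in G(D)$, the element $fa^{-1}f^{-1}$ commutes with $a$ and $b$, and hence
$$
[a,b]=\bigl[[a,f],b\bigr].
$$
The right-hand side is a product of four conjugates of $f^{\pm1}$.
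By (A1), the same is true of the commutator of two elements of $G$ supported in any
one branch.
\end{proof}

\begin{lemma}\label{lem:generation}
The group $G$ is generated by five elements.
\end{lemma}

\begin{proof}
Let $E_0=\langle t,\rho(A_5)\rangle$; this group has three generators.
For $n\ge1$, the group $t^{-2^n}\rho(A_5)t^{2^n}$ is supported in the union of the
branches $H_{2^i-2^n}$, $i\ge1$, and preserves each of them.
If $n\ne m$, the equation $2^i-2^n=2^j-2^m$ forces $i=n$ and $j=m$.
Consequently,
$$
\bigl[t^{-2^n}\rho(a)t^{2^n},\ t^{-2^m}\rho(b)t^{2^m}\bigr]=[\rho_n(a),\rho_m(b)].
$$
Every homomorphism occurs twice in the list, and $A_5$ is perfect.
So $E_0$ contains every subgroup of $G_0(H_0)$ isomorphic to $A_5$.

Choose a node $y\in H_0$ and a branch $H$ at $y$ that does not contain $o$.
An automorphism that fixes pointwise the branch at $y$ containing $o$ is supported
in $H_0$.
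Therefore (A5) gives $G_0(H)\le E_0$.

For a branch $B$, write $\Fix(B)=G_0(B^c)$.
Choose distinct nodes $x_0$ and $x_1$ with $d(x_0,x_1)=1$.
For $i=0,1$, choose a branch $B_i$ at $x_i$ that does not contain $x_{1-i}$.
By (B1) and (A1) there are $c_i\in G_0$ with $c_iB_i^c\subset H$.
The group $E=\langle E_0,c_0,c_1\rangle$ has five generators and contains
$\Fix(B_0)$ and $\Fix(B_1)$.

Let $B$ be an arbitrary branch, at a node $x$, and let $z\in B$ be a node.
The sets $B_0\cup\{x_0\}$ and $B_1\cup\{x_1\}$ are disjoint, so by symmetry it can be
assumed that $z\notin B_0\cup\{x_0\}$.
Take a branch at $z$ containing neither $x$ nor $x_0$, and a node $z'$ in it with
$d(x_0,z')=1$.
Let $C$ be a branch at $z'$ that does not contain $z$.
Then $C\subset B$, $x_0\notin C$ and $z'\notin B_0\cup\{x_0\}$.
By (A2), some $e\in\Fix(B_0)$ maps $B_1$ onto $C$.
Hence
$$
\Fix(B)\le\Fix(C)=e\Fix(B_1)e^{-1}\le E.
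$$
Thus $E$ contains all small elements of $G_0$.
By Lemma~\ref{lem:fragmentation} it contains $G_0$, and so $E=G$.
\end{proof}


\section{Proof of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) was verified at the beginning of the previous section.
Assertion (3) is Lemma~\ref{lem:free}, and it implies that $G$ is infinite and $\ell$
is surjective.
By Lemmas~\ref{lem:fragmentation} and~\ref{lem:small}, for any $f\ne1$, every $g\in G$
is a product of at most $8(\norm{\ell(g)}+4)$ conjugates of $f^{\pm1}$.
Therefore $G$ is simple, and the upper estimate in (2) holds.

If $g=\prod_{i=1}^nh_if^{\pm1}h_i^{-1}$, then by \eqref{eq:defect}
$$
\ell(g)\in\Sigma^{3n}\prod_{i=1}^n\ell(h_i)\ell(f)^{\pm1}\ell(h_i)^{-1}.
$$
So $\norm{\ell(g)}\le n(\norm{\ell(f)}+3)$, which is the lower estimate.
The number of generators is given by Lemma~\ref{lem:generation}, and the last
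assertion follows from the choice of $G_0$.
\end{proof}

The remaining theorems use only the statement of Theorem~\ref{thm:main}.
In the next two propositions, $G$ and $\ell$ are as in that theorem.

\begin{proposition}\label{prop:words}
Let $w$ be a nontrivial word of length $\abs{w}$, and let $g\in G$.
\begin{enumerate}
\item
If $g\in(G_w)^k$, then $\ell(g)\in\Sigma^{k\abs{w}}(\Lambda_w)^k$.
\item
If $\ell(g)\in(\Lambda_w)^k$, then $g\in(G_w)^{k+40}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate from \eqref{eq:defect}.

For (2), note that $\ell(g)=\phi(v)$, where $v$ is a product of $k$ copies of
$w^{\pm1}$ in disjoint sets of variables and $\phi$ is a homomorphism from the free
group on these variables to $\Lambda$.
Let $\theta$ be as in Theorem~\ref{thm:main}(3), and put $g'=\theta(v)$.
Then $g'\in(G_w)^k$ and $\ell(g')=\ell(g)$, so that $\ell(g'^{-1}g)\in\Sigma$.
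Since $G$ contains free groups of every finite rank, $w$ has a value $f\ne1$ in $G$.
By Theorem~\ref{thm:main}(2), $g'^{-1}g$ is a product of at most $40$ conjugates of
$f^{\pm1}$, and these all lie in $G_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
The condition $Q=(Q_w)^k$ is a first-order sentence.
So $Q$ can be replaced by a countable elementary subgroup.
Let $\Lambda$ be the restricted direct product of countably many copies of $Q$, and
let $\Sigma$ consist of the elements with at most one nontrivial coordinate.
Let $G$ be given by Theorem~\ref{thm:main}.

Suppose $G=(G_w)^k$, and let $q\in Q$.
Take $\lambda\in\Lambda$ with $k\abs{w}+1$ coordinates equal to $q$.
By Proposition~\ref{prop:words}(1) and the surjectivity of $\ell$, the element
$\lambda$ agrees with an element of $(\Lambda_w)^k$ in all but at most $k\abs{w}$
coordinates.
Hence $q\in(Q_w)^k$.
This proves that $\wdt_Q(w)\le\wdt_G(w)$.

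Suppose $Q=(Q_w)^k$.
After inserting trivial values, every element of $Q$ becomes a product of $2k$
factors that are alternately values of $w$ and of $w^{-1}$.
Do this in each coordinate, using the trivial substitution at the trivial
coordinates.
It follows that $\Lambda=(\Lambda_w)^{2k}$.
If the set of values of $w$ in $Q$ is closed under inversion, no insertions are
needed, and $\Lambda=(\Lambda_w)^k$.
Now apply Proposition~\ref{prop:words}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
If $Q$ is nontrivial and satisfies $w=1$, then $\wdt_Q(w)=\infty$.
So sufficiency follows from Theorem~\ref{thm:words}.

Conversely, let $\wdt_G(u)=k<\infty$ and $\wdt_G(w)=\infty$.
Let $Q$ be the quotient of a non-principal ultrapower of $G$ over $\mathbb N$ by the
subgroup generated by the values of $w$.
Then $Q$ satisfies $w=1$, and $\wdt_Q(u)\le k$.
Any sequence of elements $g_n\notin(G_w)^n$ represents a nontrivial element of $Q$.
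\end{proof}

\begin{proposition}\label{prop:abelian}
Suppose that $\Lambda$ is abelian.
Then
\begin{equation}\label{eq:cl}
\tfrac14\norm{\ell(g)}\le\cl(g)\le8\norm{\ell(g)}+32\qquad(g\in G).
\end{equation}
Moreover, $\QM(G)$ is isomorphic to the space of homomorphisms
$\alpha\colon\Lambda\to\mathbb R$ that are bounded on $\Sigma$, normed by
$\abs{\alpha}=\sup_\Sigma\abs{\alpha(\sigma)}$.
\end{proposition}

\begin{proof}
The lower estimate is Proposition~\ref{prop:words}(1) for $w=[x,y]$.
The upper one is Theorem~\ref{thm:main}(2) with $f$ a nontrivial commutator.

Write $\Lambda$ additively.
Given $\alpha$, the function $\alpha\circ\ell$ is a quasi-morphism of defect at most
$\abs{\alpha}$.
Its homogenisation $\varphi_\alpha$ differs from it by at most $\abs{\alpha}$, and so
has defect $D(\varphi_\alpha)\le4\abs{\alpha}$.
The map $\alpha\mapsto\varphi_\alpha$ is linear.

Every $\varphi\in\QM(G)$ is bounded by $D(\varphi)$ on commutators, so
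$\abs{\varphi(g)}\le2D(\varphi)\cl(g)$.
For $\sigma\in\Sigma$, Theorem~\ref{thm:main}(3) provides $g$ with
$\ell(g^n)=n\sigma$ for all $n$.
Then $\varphi_\alpha(g)=\alpha(\sigma)$, and by \eqref{eq:cl}
$$
n\abs{\alpha(\sigma)}=\abs{\varphi_\alpha(g^n)}\le2D(\varphi_\alpha)(8n+32)
\qquad(n\ge1).
$$
Hence $\abs{\alpha}\le16D(\varphi_\alpha)$, and the map is an isomorphism onto its
image.

To see that it is onto, take $\varphi\in\QM(G)$ and a map $s\colon\Lambda\to G$ with
$\ell\circ s=\mathrm{id}$.
By \eqref{eq:cl}, $\varphi$ is bounded on the set $\ell^{-1}(\Sigma^2)$.
This set contains all elements of the forms
$$
s(\lambda+\mu)^{-1}s(\lambda)s(\mu),\qquad s(\ell(g))^{-1}g,\qquad
s(\sigma)\quad(\sigma\in\Sigma).
$$
Therefore $\psi=\varphi\circ s$ is a quasi-morphism on $\Lambda$, the difference
$\varphi-\psi\circ\ell$ is bounded, and $\psi$ is bounded on $\Sigma$.
Since $\Lambda$ is abelian, the homogenisation $\alpha$ of $\psi$ is a homomorphism.
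It is bounded on $\Sigma$, and $\varphi=\varphi_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cl}]
(1) Let $\Lambda$ be the abelian group with generators $z$ and $e_{n,i}$, where
$n\ge1$ and $1\le i\le\nu(n)$, and with defining relations
$$
e_{n,1}+\dots+e_{n,\nu(n)}=nz\qquad(n\ge1).
$$
Let $\Sigma$ consist of $0$ and all $\pm e_{n,i}$; it generates $\Lambda$.
Clearly $\norm{mz}\le\nu(m)$.
Conversely, if $mz=\sum c_{n,i}e_{n,i}$, the form of the relations shows that
$c_{n,i}=c_n$ does not depend on $i$, and that $m=\sum c_nn$.
Then
$$
\sum_{n,i}\abs{c_{n,i}}=\sum_n\abs{c_n}\,\nu(n)\ge\nu(m)
$$
by subadditivity.
So $\norm{mz}=\nu(m)$.
By Theorem~\ref{thm:main}(3) there is $g\in G$ with $\ell(g^n)=nz$ for all $n$.
The assertion now follows from \eqref{eq:cl}, since $\nu(n)\ge1$ for $n\ne0$.

(2) Let $\Lambda$ be a countable dense $\mathbb Q$-subspace of $E$, and let $\Sigma$
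be its intersection with the closed unit ball.
Then $\norm{\lambda}=\lceil\abs{\lambda}\rceil$.
The homomorphisms $\Lambda\to\mathbb R$ that are bounded on $\Sigma$ are exactly the
restrictions of the elements of $E^*$, with the same norms.
All the assertions follow from Theorem~\ref{thm:main}(1) and
Proposition~\ref{prop:abelian}.
\end{proof}


\end{document}
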